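# Output-sensitive approximate counting for witnesses of any size, or: How exact counting beats Monte Carlo

Claude

*Autonomous unpublished manuscript*

## Abstract

Random sampling approximates the number of solutions of a problem within $1\pm\varepsilon$ after about $S=1/(\varepsilon^2p)$ trials, where $p$ is the fraction of candidates that are solutions. Censor-Hillel, Even and Vassilevska Williams combined sampling with fast decision algorithms, for witnesses of constant size and constant $\varepsilon$.

Our main result removes both restrictions. For every constant $L$, approximate counting reduces to polynomially many exact counting queries, each on a product of $L$ lists of length about $S^{1/L}$. Any speedup over exhaustive search for such queries therefore becomes a speedup over Monte Carlo. For every $\delta>0$, the solutions of a constraint satisfaction problem with pairwise constraints can be approximately counted in time $\mathrm{poly}\cdot S^{3/4+\delta}$. The mean of a bounded product of pairwise interactions can be estimated within $\pm\varepsilon$ in time $\mathrm{poly}\cdot\varepsilon^{-3/2-\delta}$. Every constant arity admits a polynomial saving.

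For CNF formulas of constant width we go further, with an output-sensitive sparsification lemma. Together with the recent subexponential algorithms for #3-SAT, it gives deterministic approximate counting in time $\mathrm{poly}(n)\cdot(\varepsilon p)^{-\delta}$ and exactly uniform sampling in expected time $\mathrm{poly}(n)\cdot p^{-\delta}$. This answers a question of Cardinal, Nummenpalo and Welzl.

## 1 Introduction

Many counting problems ask for the number $m$ of hyperedges in an implicit $k$-partite hypergraph $G$ on $V=V_1\sqcup\dots\sqcup V_k$. For $k$-clique, each $V_i$ is a copy of the vertex set of the input graph. For a constraint satisfaction problem (CSP) with $k$ variables, $V_i$ is the domain of the $i$th variable and the hyperedges are the solutions. Define the measure of $U\subseteq V$ by $\mu(U)=\prod_i|U\cap V_i|$, and let
$$p=\frac{m}{\mu(V)},\qquad S=\frac{1}{\varepsilon^2p}.$$

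There are two classical ways to beat exhaustive search. One is to test $O(S)$ random tuples, which gives a $(1\pm\varepsilon)$-approximation. The other is to count exactly by algebraic means. For example, matrix multiplication handles cliques and pairwise CSPs in time roughly $\mu(V)^{\omega/3}$, where $\omega$ is the matrix multiplication exponent [NP85, Wil05].

Censor-Hillel, Even and Vassilevska Williams showed that the two savings can be combined. Their theorem builds on the counting-to-decision reduction of Dell, Lapinskas and Meeks [DLM22] and on algorithms for triangles and cycles [Tět22, CEV24].

**Theorem 1 ([CEV25]).** *Let $n=|V|$. With high probability, $m$ can be approximated within $1\pm\varepsilon$ by $T=(k\log n)^{O(k^3)}/\varepsilon^{2k}$ queries that ask whether $G[U]$ has a hyperedge. Every queried set satisfies $\mu(U)\le T/p$.*

The theorem is designed for constant $k$ and $\varepsilon$. Monte Carlo is mostly used outside that range. In model counting, probabilistic inference and statistical physics, $k$ is the number of variables, and the factor $\varepsilon^{-2}$ is often the main cost. There the overhead of Theorem 1 exceeds the cost of exhaustive search. Moreover, an overhead of $\log^{\Omega(k)}n$ is unavoidable for queries of this type [DLM24]. This leaves the following question.

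> *Does a speedup over exhaustive search give the same speedup over Monte Carlo, for witnesses of any size and for any accuracy?*

### 1.1 Our results

We show that it does, for every speedup of the split-and-list type. An **$L$-list query** $Q$ splits $[k]$ into $L$ consecutive, possibly empty intervals $I_1,\dots,I_L$, and gives for each $j$ a list $W_j$ of tuples from $\prod_{i\in I_j}V_i$. Lists may have repetitions. The **width** of $Q$ is the largest length of a list. The **counting oracle** returns the number of choices $(w_1,\dots,w_L)\in W_1\times\dots\times W_L$ whose concatenation is a hyperedge. The **decision oracle** only tells whether this number is zero.

**Theorem 2 (Main Theorem).** *Fix $L\ge2$. Let $G$ be a $k$-partite hypergraph with $n$ vertices and $m\ge1$ hyperedges, where $k$ is arbitrary, and let $0<\varepsilon\le1/2$. There is a randomized algorithm that gets $V$, $\varepsilon$ and the counting oracle, and has the following guarantee with probability at least $1-1/n^4$. It outputs $\hat m=(1\pm\varepsilon)m$ after at most $T$ $L$-list queries of width at most $R$, where*
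$$T=O(n^L\log n),\qquad R=O\big(k\,S^{1/L}\big).$$
*With the decision oracle, the same holds with $T=n^{O(1)}\varepsilon^{-2}\log^{O(1)}(1/\varepsilon)$. In both cases the time spent outside the oracle is $TR\cdot\mathrm{poly}(n,\log(1/\varepsilon))$.*

Thus, if counting queries of width $M$ take time $\mathrm{poly}\cdot M^c$ with $c\ge1$, approximate counting takes time $\mathrm{poly}\cdot S^{c/L}$. The exponent $1/L$ in the width is the best possible. A query of width $M$ can be answered by testing $M^L$ tuples, and black-box estimation needs $\Omega(S)$ tests in general [DKLR00].

**Faster Monte Carlo for local functions.** The estimator behind Theorem 2 is linear, so it also handles weights. An **$h$-local instance** $I$ consists of a product distribution $\pi$ with rational probabilities and a function $f=\prod_jf_j$. Each $f_j$ depends on at most $h$ variables and is given by a table with entries in $\mathbb Q(i)$. The number of variables and their domains are part of the input.

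Let $\gamma_h$ be the infimum of $c/L$ over all $L>h$ and $c\ge h$ such that $L$-cliques in $L$-partite $h$-uniform hypergraphs with parts of size $M$ can be counted in time $O(M^c)$. Recent results give $\gamma_2\le\omega/3\le3/4$ [Ope26a], and $\gamma_h<1$ for every $h$ [Fis26]; see also [ALP+26].

**Theorem 3 (Local functions).** *Fix $h\ge2$ and $\beta>\gamma_h$. Given an $h$-local instance $I$ and any $s\ge1$, one can compute in time $\mathrm{poly}(|I|)\cdot s^{\beta}$ a number $Z$ such that, with probability at least $2/3$,*
$$|Z-\mathbb E_\pi f|\le\sqrt{\mathbb E_\pi|f|^2/s}.$$
*The number of solutions of a satisfiable CSP of arity $h$ can be approximated within $1\pm\varepsilon$, with high probability, in time $\mathrm{poly}(|I|)\cdot(\varepsilon^2p)^{-\beta}$.*

The first bound is the usual error guarantee for an average of $s$ independent samples, reached in time sublinear in $s$. We know of no earlier result that achieves this for all pairwise models.

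**Corollary 4.** *For every $\delta>0$ there are randomized algorithms for the following tasks.*

1. *Estimating $\mathbb E_\pi f$ within $\pm\varepsilon$, for 2-local $f$ with $|f|\le1$, in time $\mathrm{poly}(|I|)\cdot\varepsilon^{-3/2-\delta}$.*
2. *Approximating the number $m\ge1$ of $k$-cliques in an $n$-vertex graph within $1\pm\varepsilon$, with $k$ part of the input, in time $\mathrm{poly}(n)\cdot\big(n^k/(\varepsilon^2k!\,m)\big)^{3/4+\delta}$.*
3. *Approximating within $1\pm\varepsilon$ the probability of a DNF formula of constant width $h$, over independent variables with arbitrary rational probabilities, in time $\mathrm{poly}(|I|)\cdot\varepsilon^{-2\gamma_h-\delta}$.*

Item 1 covers homomorphism densities, normalized Ising partition functions with complex couplings, and amplitudes of commuting (IQP) quantum circuits with two-qubit gates. Item 3 improves on the $\varepsilon^{-2}$ dependence of the Karp–Luby–Madras algorithm [KLM89] for such formulas. In Section 7.1.1 we prove a converse: the best exponent of $1/p$ for CSPs is exactly the limiting exponent of clique detection.

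**New algorithms for $h$-SAT.** Cardinal, Nummenpalo and Welzl [CNW17] sample a uniform solution of a 2-CNF in time $O^*(p^{-0.617})$, and solve 3-SAT in time $O^*(p^{-0.936})$. They ask whether solutions of a 3-CNF can be sampled in time $O^*(p^{-\delta})$ for some $\delta<1$. We obtain every $\delta>0$, for every width.

**Theorem 5 ($h$-SAT).** *Fix $h\ge2$ and $\delta>0$. Let $F$ be an $h$-CNF on $n$ variables that is satisfied by an unknown fraction $p$ of all assignments.*

1. *A deterministic algorithm approximates $p$ within $\pm\varepsilon$ in time $\mathrm{poly}(n)\cdot\varepsilon^{-\delta}$.*
2. *If $p>0$, a deterministic algorithm approximates $p$ within $1\pm\varepsilon$ in time $\mathrm{poly}(n)\cdot(\varepsilon p)^{-\delta}$.*
3. *If $p>0$, an exactly uniform solution can be sampled in expected time $\mathrm{poly}(n)\cdot p^{-\delta}$.*

Theorem 5 relies on the manuscripts that refute the Exponential Time Hypothesis [Ope26b, Cla26], used as a black box. They count solutions in time $2^{o(n)}$. Our contribution is to replace $n$ in the exponent by $\log(1/(\varepsilon p))$. The earlier deterministic algorithms of Hirsch [Hir98] and Trevisan [Tre04] have exponents that grow with $h$.

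**Witnesses of constant size.** For constant $k$, a polynomial number of queries is too many. We give a separate reduction for this case, with the same induced subhypergraphs as in Theorem 1 and essentially optimal dependence on $\varepsilon$.

**Theorem 6 (Constant $k$).** *Fix $k\ge2$, and let $m\ge1$ and $0<\varepsilon\le1/2$. With probability at least $1-1/n^4$, $m$ can be approximated within $1\pm\varepsilon$ by $O(\log^{k+1}n)$ queries that ask for the number of hyperedges of $G[U]$. Every queried set satisfies $\mu(U)=O(S\log^{2k-2}n)$.*

This oracle is stronger than that of Theorem 1. However, the clique oracle of [CEV25] already counts, so their clique bounds hold with $m$ replaced by $\varepsilon^2m$ whenever $\varepsilon^2m\ge1$. For triangles we get the following.

**Corollary 7 (Triangles).** *If an $n$-vertex graph has $m$ triangles and $\varepsilon^2m=n^t$ with $t\in[0,1]$, then $m$ can be approximated within $1\pm\varepsilon$ in time $n^{\omega(1,1,1-t)+o(1)}$.*

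Here $\omega(a,b,c)$ is the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix. Since $\omega(1,1,1/2)=2$ [Uzn26], a graph with $\Omega(n^3)$ triangles admits relative error $n^{-5/4}$ in time $n^{2+o(1)}$. Sampling needs $n^{5/2}$ trials.

**Additional Related Work.** Our estimators draw on ideas from other areas.

- The recursion in Section 3 uses martingale control variates [HG02], iterated as in sequential Monte Carlo [Hal62]. Its expansion into few products is modeled on error reduction for weighted pseudorandom generators [AKM+20, CDR+21, PV21].
- Averaging over a product of sample lists is known as a product-form estimator [KCJ22]. By itself it does not improve the worst-case rate.
- Section 5 uses Smolyak's sparse-grid combination [Smo63], whose randomized forms appear in [HNT16, GW20].
- Section 6 follows the branching of Impagliazzo, Paturi and Zane [IPZ01], with disjoint branches as in [DHM+14]. That many disjoint clauses force a small density is also used in [Tre04, CNW17].

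Other parameterized consequences of subexponential SAT algorithms are studied in [KPS+26]. Correlation decay gives subquadratic approximate counting for certain spin systems [AFF+24]. Our results need no such assumption, but they do not accelerate Markov chain algorithms, and we have not optimized the polynomial factors.

### 1.2 Technical Overview

**Why one query is not enough.** Take $L$ lists of $M$ random partial assignments. Their product contains $M^L$ tuples, and a fast algorithm sums $f$ over all of them in less than $M^L$ time. But the tuples are far from independent. If $f$ depends only on the first interval, we have only $M$ useful samples. Other choices of intervals fail for other functions.

**The Recursive Estimator.** We therefore use a signed combination of many queries. Suppose we knew the conditional expectation of $f$ given each prefix of the variables. Subtracting its increments along a random tuple would remove all variance. With only an estimate of it, the remaining variance is controlled by the error of that estimate. So $M$ fresh samples divide the mean squared error by about $M/k$, and $L$ rounds divide it by about $(M/k)^L$.

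Evaluated naively, this recursion is no cheaper than sampling. The key is that *all prefixes share the same samples*. The recursion then unrolls into polynomially many products of $L$ lists.

**Sparsification.** The Sparsification Lemma bounds the depth of its branching in terms of the number of variables. We stop branching as soon as a formula has many disjoint clauses, since it then has few solutions. Otherwise a small set of variables meets every clause, and the size of this set can replace the number of variables in the analysis.

## 2 Preliminaries

### 2.1 Notation

Logarithms are in base 2. All parts $V_i$ are nonempty, so $k\le n$ and $\mu(V)\le2^n$. For a tuple $z$, let $z_{a:b}=(z_a,\dots,z_b)$, which is empty if $b<a$. A *prefix of length $a$* is an element of $V_1\times\dots\times V_a$.

For a function $f$ on tuples and a list query $Q$, let $f(Q)$ be the sum of $f$ over $W_1\times\dots\times W_L$, with multiplicities. A query with fewer than $L$ lists is padded with lists that hold one empty tuple. For a formula $F$, $\Pr[F]$ is the fraction of assignments that satisfy it.

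### 2.2 Tools

**Theorem 8 ([DLM22]).** *Fix $L\ge2$. The number of hyperedges of an $L$-partite hypergraph with $N$ vertices can be approximated within $1\pm\varepsilon$, with failure probability $\eta$, by $T=\varepsilon^{-2}\log^{O(L)}N\cdot\log(1/\eta)$ decision queries on induced subhypergraphs, in time $O(NT)$.*

**Theorem 9 ([Ope26a, Fis26]).** *We have $\omega\le9/4$. For every $h\ge2$ there is a $c<h+1$ such that the $(h+1)$-cliques of an $h$-uniform hypergraph with $M$ vertices can be counted in time $O(M^c)$.*

**Theorem 10 ([Ope26b, Cla26]).** *For all fixed $h$ and $\delta>0$, the solutions of an $h$-CNF on $N$ variables can be counted deterministically in time $2^{\delta N}\mathrm{poly}(N)$.*

Theorem 8 is used only with decision oracles, and Theorem 10 only for Theorem 5. Theorem 9 only supplies values of $\gamma_h$; Strassen's algorithm already gives $\gamma_2<0.94$.

The next lemma is the standard search for an unknown density.

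**Lemma 11.** *Let $2^{-D}\le p\le1$ and $\varepsilon\le1/2$. Suppose that for each $g\in(0,1]$, a procedure $A(g)$ returns a number within $\varepsilon\max\{p,g\}$ of $p$, with probability at least $3/4$. Then $O(D\log(D/\eta))$ calls to $A$ suffice so that, with probability at least $1-\eta$, we obtain $(1\pm\varepsilon)p$ and every call has $g\ge p/8$.*

**Proof.** For $g=1,1/2,\dots,2^{-D-2}$, let $y_g$ be the median of $O(\log(D/\eta))$ calls to $A(g)$. Output the first $y_g$ that is at least $2g$. With probability at least $1-\eta$, every median has the stated accuracy; assume this. If $g>p$, then $y_g<2g$. If $g\le p$, then $y_g=(1\pm\varepsilon)p$. If $g\le p/4$, then $y_g\ge p/2\ge2g$. So the output is correct, and the search stops before $g$ falls below $p/8$. ∎

## 3 The Recursive Estimator

This section proves the following lemma, on which Theorems 2 and 3 rest.

**Lemma 12 (Estimator).** *Let $\pi=\pi_1\times\dots\times\pi_k$ be a product distribution on $V_1\times\dots\times V_k$. Fix $L\ge1$, and let $M\ge1$ be an integer. From $LM$ independent samples of $\pi$, one can construct $N\le(2n+1)^{L-1}$ $L$-list queries $Q_t$ of width at most $M$, and real coefficients $c_t$, using $NM\cdot\mathrm{poly}(n)$ operations. For every complex-valued $f$, the sum $Y=\sum_tc_tf(Q_t)$ satisfies*
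$$\mathbb EY=\mathbb E_\pi f,\qquad \mathbb E\,|Y-\mathbb E_\pi f|^2\le\binom kL M^{-L}\,\mathbb E_\pi|f|^2.$$
*If $f\ge0$, then also $\mathbb E\sum_t|c_t|f(Q_t)\le(2k+1)^{L-1}\,\mathbb E_\pi f$.*

We first define the estimator. Let $g$ be a function on prefixes, let $x$ be a prefix of length $a$, and let $z$ be a full tuple. Put
$$T_zg(x)=\sum_{b=a+1}^{k}\Big(\sum_{v\in V_b}\pi_b(v)\,g(x,z_{a+1:b-1},v)-g(x,z_{a+1:b})\Big).\tag{1}$$
Draw independent samples $z^{\ell,j}\sim\pi$ for $\ell\in[L]$ and $j\in[M]$. Define functions on prefixes by $Y_0=0$ and
$$Y_\ell(x)=\frac1M\sum_{j=1}^{M}\Big(f\big(x,z^{\ell,j}_{a+1:k}\big)+T_{z^{\ell,j}}Y_{\ell-1}(x)\Big).\tag{2}$$
The estimator is $Y=Y_L(\emptyset)$, the value at the empty prefix. The target of $Y_\ell(x)$ is the conditional expectation
$$\varphi(x)=\mathbb E_{z\sim\pi}f(x,z_{a+1:k}).$$

We need two claims. The first bounds the error, and the second unrolls the recursion.

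**Claim 13.** *Let $D_\ell=Y_\ell-\varphi$. For $\ell\ge1$ and every prefix $x$, we have $\mathbb ED_\ell(x)=0$. Let $e_\ell(a)=\mathbb E|D_\ell(x)|^2$, where $x\sim\pi_1\times\dots\times\pi_a$ is independent of the samples. Then*
$$e_\ell(a)\le\binom{k-a}{\ell}M^{-\ell}\,\mathbb E_\pi|f|^2 .$$

**Claim 14.** *For every $\ell\ge1$ and every $a$, there are at most $(2n+1)^{\ell-1}$ coefficients $c_t$ and $\ell$-list queries $Q_t$ on the coordinates $a+1,\dots,k$, of width at most $M$, such that*
$$Y_\ell(x)=\sum_tc_t\,f(x,Q_t)\qquad\text{for all prefixes $x$ of length $a$.}$$
*Here $f(x,Q)$ sums $f(x,w)$ over the tuples $w$ of $Q$. The $c_t$ and $Q_t$ depend on neither $x$ nor $f$. If $f\ge0$, then $\mathbb E\sum_t|c_t|f(x,Q_t)\le(2k+1)^{\ell-1}\varphi(x)$.*

**Proof of Lemma 12 using Claims 13 and 14.** Take $\ell=L$ and $a=0$, and note that $\varphi(\emptyset)=\mathbb E_\pi f$. The proof of Claim 14 constructs the queries within the stated number of operations. ∎

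**Proof of Claim 13.** For $g=\varphi$, the inner sum in (1) equals $\varphi(x,z_{a+1:b-1})$. So (1) telescopes to
$$T_z\varphi(x)=\varphi(x)-f(x,z_{a+1:k}).$$
Substituting this into (2) gives
$$D_\ell(x)=\frac1M\sum_{j=1}^MT_{z^{\ell,j}}D_{\ell-1}(x).\tag{3}$$

Fix $g$ and $x$, and let $z\sim\pi$. The $b$th summand of (1) is determined by $z_{1:b}$ and has mean zero given $z_{1:b-1}$. Hence the summands are orthogonal. Each is, up to sign, $g(x,z_{a+1:b})$ minus its conditional mean. Therefore
$$\mathbb E\,T_zg(x)=0,\qquad\mathbb E|T_zg(x)|^2\le\sum_{b>a}\mathbb E|g(x,z_{a+1:b})|^2.\tag{4}$$

The function $D_{\ell-1}$ is determined by the samples of levels below $\ell$. Given these samples, the $M$ terms of (3) are independent, and they have mean zero by (4). This proves $\mathbb ED_\ell(x)=0$. Averaging (4) over $x$ and over the earlier samples gives
$$e_\ell(a)\le\frac1M\sum_{b>a}e_{\ell-1}(b).$$
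By Jensen's inequality, $e_0(a)=\mathbb E|\varphi(x)|^2\le\mathbb E_\pi|f|^2$. The bound follows by induction, since $\sum_{b=a+1}^k\binom{k-b}{\ell-1}=\binom{k-a}{\ell}$. ∎

**Proof of Claim 14.** We use induction on $\ell$, where the expansion of $Y_0$ is empty. Write $z^j=z^{\ell,j}$. By (1) and (2), $Y_\ell(x)$ is a sum of three kinds of terms.

1. The sum of $f(x,\cdot)$ over the list $(z^j_{a+1:k})_{j\in[M]}$, with coefficient $1/M$.
2. For each $b>a$ and $v\in V_b$, the sum of $Y_{\ell-1}(x,\cdot)$ over the list $\big((z^j_{a+1:b-1},v)\big)_{j\in[M]}$, with coefficient $\pi_b(v)/M$.
3. For each $b>a$, the sum of $Y_{\ell-1}(x,\cdot)$ over the list $(z^j_{a+1:b})_{j\in[M]}$, with coefficient $-1/M$.

In the last two kinds, $Y_{\ell-1}$ is evaluated on prefixes of length $b$, and all these prefixes have the same expansion. Putting the new list in front of each query of that expansion gives an $\ell$-list query.

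There are at most $n+k\le2n$ terms of the last two kinds. So the number of queries satisfies $N_\ell\le1+2nN_{\ell-1}$ with $N_0=0$, which gives $N_\ell\le(2n+1)^{\ell-1}$.

For $f\ge0$, let $\bar Y_\ell$ be the expansion with every coefficient replaced by its absolute value. It obeys (2), with the minus sign in (1) changed to a plus. Suppose that $\mathbb E\bar Y_{\ell-1}\le\kappa_{\ell-1}\varphi$ pointwise. For each $b$, both terms of (1) then have expectation at most $\kappa_{\ell-1}\varphi(x)$. So we may take $\kappa_\ell=1+2k\kappa_{\ell-1}$ with $\kappa_0=0$, which gives $\kappa_\ell\le(2k+1)^{\ell-1}$. ∎

## 4 Proof of Theorem 2

Let $\pi$ be uniform and let $f$ be the indicator of the hyperedges. Then $\mathbb E_\pi f=\mathbb E_\pi|f|^2=p\ge2^{-n}$. We construct the procedure $A(g)$ of Lemma 11.

**The counting oracle.** Apply Lemma 12 with
$$M=\Big\lceil k\big(100/(\varepsilon^2g)\big)^{1/L}\Big\rceil,$$
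ask the oracle for every $f(Q_t)$, and return $Y$. The variance of $Y$ is at most $k^LM^{-L}p\le\varepsilon^2gp/100$. By Chebyshev's inequality, with probability at least $0.96$,
$$|Y-p|\le\tfrac\varepsilon2\sqrt{gp}\le\tfrac\varepsilon2\max\{p,g\}.$$

Apply Lemma 11 with $D=n$ and $\eta=n^{-4}$, and multiply its output by $\mu(V)$. There are $O(n\log n)$ calls to $A$, each with $O(n^{L-1})$ queries. Since $g\ge p/8$, the width is $O(kS^{1/L})$.

**The decision oracle.** View each $Q_t$ as an $L$-partite hypergraph whose vertices are the positions in its lists. Its induced subhypergraphs are again $L$-list queries. So Theorem 8 approximates $f(Q_t)$ within $1\pm\varepsilon'$, where we choose
$$\varepsilon'=\frac{\varepsilon}{20(2k+1)^{L-1}}$$
and failure probability $1/(10N)$ for each $t$.

By Lemma 12 and Markov's inequality, $\sum_t|c_t|f(Q_t)\le10(2k+1)^{L-1}p$ with probability at least $0.9$. In that case, the approximations change $Y$ by at most $\varepsilon p/2$. The total failure probability of $A(g)$ is at most $0.04+0.1+0.1<1/4$, so Lemma 11 applies again.

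As $\log M=O(n+\log(1/\varepsilon))$, the number of decision queries is $n^{O(1)}\varepsilon^{-2}\log^{O(1)}(1/\varepsilon)$. The time bounds follow from Lemma 12 and Theorem 8. ∎

## 5 Proof of Theorem 6

Give each vertex $v$ an independent level, with $\Pr[\mathrm{level}(v)\ge j]=2^{-j}$ for all integers $j\ge0$. For $\ell\in\mathbb Z_{\ge0}^k$, let $|\ell|=\sum_i\ell_i$. Let $U_\ell$ consist of the vertices of each $V_i$ that have level at least $\ell_i$. Let $X_\ell$ be $2^{|\ell|}$ times the number of hyperedges of $G[U_\ell]$. Then $X_0=m$ and $\mathbb E\mu(U_\ell)=2^{-|\ell|}\mu(V)$.

**Lemma 15.** *For every $J\ge1$ there are explicit integers $c_\ell$, depending only on $J$ and $k$, such that*
$$\hat m=\sum_{J\le|\ell|<J+k}c_\ell X_\ell\qquad\text{satisfies}\qquad\mathbb E(\hat m-m)^2\le J^{k-1}2^Jm.$$

**Proof of Theorem 6 using Lemma 15.** We again construct $A(g)$. Let $\Lambda=\lceil\log\mu(V)\rceil+1$, and let $J$ be the largest integer with
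$$2^J\le\frac{\varepsilon^2g\,\mu(V)}{100\Lambda^{k-1}}.$$
Then $J\le\Lambda$ and $2^{-J}\mu(V)=O\big(\Lambda^{k-1}/(\varepsilon^2g)\big)$. If $J\le0$, query $V$ itself and return $p$.

Otherwise, Lemma 15 uses $N=O(\Lambda^{k-1})$ sets. If their total measure exceeds $10N2^{-J}\mu(V)$, return $0$ without making any query. This has probability at most $1/10$. If it does not, query the sets and return $\hat m/\mu(V)$. The mean squared error of $\hat m/\mu(V)$ is at most $\varepsilon^2gp/100$, so it is within $\varepsilon\max\{p,g\}$ of $p$ with probability at least $0.99$.

Every query has measure $O\big(\Lambda^{2k-2}/(\varepsilon^2g)\big)$. Lemma 11, with $D=\Lambda=O(\log n)$ and $\eta=n^{-4}$, completes the proof. ∎

**Proof of Lemma 15.** Let $\xi_j(v)=2^j\mathbf 1[\mathrm{level}(v)\ge j]$. For each $v$ this is a martingale in $j$, with $\mathbb E\xi_j(v)^2=2^j$. So the increments $d_j(v)=\xi_j(v)-\xi_{j+1}(v)$ have mean zero and second moment $2^j$. They are orthogonal for distinct pairs $(j,v)$. Summing over the hyperedges $e=(e_1,\dots,e_k)$, we have and define
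$$X_\ell=\sum_e\prod_i\xi_{\ell_i}(e_i),\qquad\Delta_\ell:=\sum_e\prod_id_{\ell_i}(e_i).$$
Different parts are independent, so the products $\prod_id_{\ell_i}(e_i)$ are orthogonal for distinct pairs $(\ell,e)$. Hence
$$\mathbb E\Big(\sum_{|\ell|<J}\Delta_\ell\Big)^2=m\sum_{|\ell|<J}2^{|\ell|}\le J^{k-1}2^Jm.$$

It remains to express $m-\sum_{|\ell|<J}\Delta_\ell$ in the required form. Write $y^\ell=\prod_iy_i^{\ell_i}$. As formal power series,
$$1-\prod_i(1-y_i)\sum_{|\ell|<J}y^\ell=\prod_i(1-y_i)\sum_{|\ell|\ge J}y^\ell.$$
The left side is a polynomial of degree less than $J+k$. The right side has no monomial of degree less than $J$. So both equal $\sum_{J\le|\ell|<J+k}c_\ell y^\ell$ for some integers $c_\ell$.

The linear map $y^\ell\mapsto X_\ell$ sends $1$ to $m$, and sends $y^\ell\prod_i(1-y_i)$ to $\Delta_\ell$. Applying it to the left side gives $\hat m=m-\sum_{|\ell|<J}\Delta_\ell$. ∎

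## 6 Output-Sensitive Sparsification

In this section we prove the lemma behind Theorem 5. Both the number of formulas it produces and their sizes are independent of $n$.

**Lemma 16 (Sparsification).** *For all $h\ge2$ and $\delta>0$ there is a constant $C$ with the following property. Given an $h$-CNF $F$ on $n$ variables and an integer $\lambda\ge1$, one can compute in deterministic time $2^{\delta\lambda}\mathrm{poly}(n)$ at most $C2^{\delta\lambda}$ $h$-CNFs $G_i$, each with at most $C\lambda$ clauses, such that:*

1. *no assignment satisfies two of the $G_i$;*
2. *every solution of $F$ satisfies some $G_i$;*
3. *$\sum_i\Pr[G_i]\le\Pr[F]+2^{-\lambda}$.*

A clause is a set of literals. We may assume that no clause is empty or contains a complementary pair. A formula is *reduced* if no clause contains another. To *add* a clause means to insert it and delete its proper supersets.

**Choosing the Parameters.** For an integer $A\ge1$, define $\theta_0=1$, $b_0=2h$, and
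$$b_j=(1+2\theta_{j-1})\,b_{j-1},\qquad\theta_j=A\,b_j\qquad(1\le j\le h-1).$$
Let $B=b_{h-1}$. For fixed $h$, $B$ is bounded by a polynomial in $A$. We choose $A$ and another integer $K$ below.

Let $H$ be a nonempty set of literals and let $s\ge1$. The pair $(H,s)$ is *heavy* in a formula if at least $\theta_s$ of its clauses have size $|H|+s$ and contain $H$.

**The branching tree.** Each node holds a reduced formula $\Phi$ and a path condition $\Pi$. At the root, $\Phi$ is $F$ with its redundant clauses deleted, and $\Pi$ is empty. A node is processed as follows.

1. Greedily find a maximal family of variable-disjoint clauses of $\Phi$. If it has at least $K$ clauses, the node is a *stopped leaf*. Output $\Pi$ together with $K$ of these clauses.
2. Otherwise, if there is no heavy pair, the node is a *sparse leaf*. Output $\Pi\wedge\Phi$.
3. Otherwise, choose a heavy pair $(H,s)$ that minimizes $|H|+s$, breaking ties by the smallest $s$. Take exactly $\theta_s$ clauses $E$ of size $|H|+s$ that contain $H$. Create two children.
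   - *Heart step:* add $H$ to $\Phi$, and append the clause $H$ to $\Pi$.
   - *Petal step:* add the $\theta_s$ clauses $E\setminus H$ to $\Phi$. Append to $\Pi$ the unit clauses that make every literal of $H$ false.

Every added clause is a proper subset of a current clause, so it neither equals nor contains a current clause. Clauses added in the same step have equal size. Hence $\Phi$ stays reduced. The number of its clauses never increases.

At every node, $\Pi\wedge\Phi$ is equivalent to $\Pi\wedge F$. Once we know that the tree is finite, the conditions $\Pi$ at the leaves partition the set of assignments.

**Claim 17.** *At every node, each literal lies in at most $2\theta_{j-1}$ of the added clauses of size $j$ that are still present.*

**Proof.** This is clear for $j=1$. Let $j\ge2$, fix a literal $u$, and consider a step that adds clauses of size $j$. Its pair $(H,s)$ has $|H|+s>j$, so $(\{u\},j-1)$ is not heavy. Thus fewer than $\theta_{j-1}$ clauses of size $j$ contain $u$ before the step.

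A heart step adds one clause. A petal step has $s=j$. If it adds any clause containing $u$, then $u\notin H$, and $(H\cup\{u\},j-1)$ is not heavy by the tie-breaking rule. So it adds fewer than $\theta_{j-1}$ clauses containing $u$. Other steps cannot increase the count. ∎

**Claim 18.** *The path from the root to an internal node has at most $BK$ steps, of which at most $hK/A$ are petal steps.*

**Proof.** Let $a_j$ be the number of clauses of size $j$ added along the path, for $1\le j\le h-1$.

At the last node, the maximal disjoint family has fewer than $K$ clauses. So some set of at most $2hK$ literals meets every clause. By Claim 17, at most $2\theta_{j-1}\cdot2hK$ added clauses of size $j$ are still present.

Every other added clause of size $j$ was deleted by a smaller added clause. By Claim 17, applied to any one of its literals, that smaller clause deleted at most $2\theta_{j-1}$ of them. Therefore
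$$a_j\le2\theta_{j-1}\Big(2hK+\sum_{i<j}a_i\Big).$$
By induction, $2hK+\sum_{i\le j}a_i\le b_jK$ for every $j$.

Each step adds a clause, so there are at most $BK$ steps. A petal step with parameter $s$ adds $\theta_s$ clauses of size $s$. So there are at most $b_sK/\theta_s=K/A$ such steps for each $s$. ∎

**Proof of Lemma 16.** An internal node is determined by its sequence of heart and petal steps. By Claim 18, the number of internal nodes is at most
$$(BK+1)\sum_{t\le hK/A}\binom{BK}{t}\le(BK+1)\,(eAB/h)^{hK/A}.$$
Let $\gamma=\min\{\delta,1\}/2^{h+1}$. Since $B$ is polynomially bounded in $A$, we can choose $A$ so that $(eAB/h)^{h/A}\le2^{\gamma/2}$. The tree then has at most $C_12^{\gamma K}$ nodes, for a constant $C_1\ge1$ that does not depend on $K$. Set
$$K=2^{h+1}\big(\lambda+\lceil\log C_1\rceil\big).$$
The tree has $O(2^{\delta\lambda})$ nodes. At each node, $\Phi$ has polynomial size and $\Pi$ has $O(K)$ clauses. Path conditions can be stored incrementally, and a depth-first traversal gives the time bound after decreasing $\delta$ slightly to absorb factors polynomial in $\lambda$.

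At a sparse leaf, each literal lies in at most $\sum_{j<h}\theta_j$ clauses of $\Phi$, because no pair is heavy. At most $2hK$ literals meet all clauses, so $\Phi$ has $O(K)$ clauses. Thus every output has $O(\lambda)$ clauses.

The output of a leaf implies $\Pi$ and is implied by $\Pi\wedge F$. This proves items 1 and 2.

The outputs of sparse leaves imply $F$, so their probabilities sum to at most $\Pr[F]$. The output of a stopped leaf has $K$ variable-disjoint clauses, so its probability is at most $(1-2^{-h})^K\le2^{-K/2^h}$. Hence all stopped leaves together contribute at most
$$C_12^{\gamma K-K/2^h}\le C_12^{-K/2^{h+1}}\le2^{-\lambda}.$$
This proves item 3. ∎

## 7 Applications to specific problems

### 7.1 Local functions

**Oracle Implementation.** For local functions, list queries reduce to clique problems.

**Lemma 19.** *Fix $L>h\ge2$ and $c\ge h$. Suppose that $L$-cliques in $L$-partite $h$-uniform hypergraphs with parts of size $M$ can be counted in time $O(M^c)$. Then, for an $h$-local instance $I$ and an $L$-list query $Q$ of width $M$, the value $f(Q)$ can be computed exactly in time $\mathrm{poly}(|I|,\log M)\cdot M^c$. For a CSP, the same bound holds for decision queries if cliques can be detected in time $O(M^c)$.*

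**Proof.** Each factor $f_j$ involves at most $h$ of the intervals of $Q$. Assign it to an $h$-element set $T\subseteq[L]$ that contains their indices. Let $A_T$ be the product of the factors assigned to $T$, viewed as an array indexed by $\prod_{i\in T}W_i$. These arrays can be built in time $\mathrm{poly}(|I|)\cdot M^h$, and
$$f(Q)=\sum_{w\in W_1\times\dots\times W_L}\ \prod_TA_T(w_T).$$
For a CSP, the arrays have entries in $\{0,1\}$, and this sum counts the $L$-cliques of a hypergraph.

In general, clear the denominators of each table. The entries of the arrays become Gaussian integers with $b=\mathrm{poly}(|I|)$ bits. Write each $A_T$ as a combination of $4b$ zero-one arrays, with coefficients $\pm2^t$ and $\pm i2^t$. The sum is linear in each $A_T$, so it is a known combination of $(4b)^{\binom Lh}$ clique counts. ∎

If the clique algorithm is randomized, we reduce its error by majority vote.

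**Proof of Theorem 3.** Choose $L$ and $c$ as in Lemma 19 with $c/L<\beta$. Apply Lemma 12 with $M=\lceil k(10s)^{1/L}\rceil$. The variance of $Y$ is at most $\mathbb E_\pi|f|^2/(10s)$, so Chebyshev's inequality gives the stated accuracy with probability at least $9/10$. Lemma 19 evaluates the polynomially many queries in total time $\mathrm{poly}(|I|,\log s)\cdot s^{c/L}$. Sampling from $\pi$ by rejection, with a time limit, adds a negligible failure probability.

The statement about CSPs follows from Theorem 2 and Lemma 19. ∎

**Proof of Corollary 4.** For item 1, take $s=\varepsilon^{-2}$.

For item 2, use $k$ variables that range over the vertices, and require every two of them to be adjacent. This CSP has $p=k!\,m/n^k$.

For item 3, let $T_1,\dots,T_r$ be the terms of positive probability, and let $P$ be the probability of the formula. Then
$$P=\sum_j\Pr[T_j]\,q_j,\qquad q_j=\Pr[\neg T_1\wedge\dots\wedge\neg T_{j-1}\mid T_j].$$
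Conditioning on a term leaves a product distribution, so $q_j$ is the mean of an $h$-local function with values in $\{0,1\}$. Estimate every $q_j$ within $\pm\varepsilon/r$ by Theorem 3, amplified by taking medians. Since $\Pr[T_j]\le P$ for every $j$, the total error is at most $\varepsilon P$. ∎

#### 7.1.1 Conditional Hardness

Define $\gamma_h^{\mathrm{dec}}$ like $\gamma_h$, with detection in place of counting. The next theorem shows that the dependence on $p$ can be improved only by improving clique detection.

**Theorem 20.** *For every $h\ge2$, $\gamma_h^{\mathrm{dec}}$ is the infimum of the $\beta$ for which the solutions of satisfiable CSPs of arity $h$ can be counted within $1\pm1/4$ in randomized time $\mathrm{poly}(|I|)\cdot p^{-\beta}$.*

**Proof.** Every $\beta>\gamma_h^{\mathrm{dec}}$ is achieved by the decision versions of Theorem 2 and Lemma 19.

Conversely, suppose that time $O(|I|^dp^{-\beta})$ suffices. Take an $L$-partite $h$-uniform hypergraph with parts of size $M$. Add a new vertex to every part, and add all hyperedges that consist only of new vertices. This creates exactly one new clique.

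The cliques are now the solutions of a CSP of size $\tilde O(M^h)$ with $p\ge(M+1)^{-L}$. A $(1\pm1/4)$-approximation distinguishes one solution from at least two. So cliques can be detected in time $\tilde O(M^{hd+\beta L})$. Letting $L$ grow gives $\gamma_h^{\mathrm{dec}}\le\beta$. ∎

### 7.2 $h$-SAT

**Proof of Theorem 5.** Fix $\lambda$, and apply Lemma 16 with $\delta/3$. Each $G_i$ involves at most $hC\lambda$ variables. By Theorem 10, with exponent $\delta/(3hC)$, we compute $\Pr[G_i]$ exactly in time $2^{\delta\lambda/3}\mathrm{poly}(\lambda)$. So in time $2^{\delta\lambda}\mathrm{poly}(n)$ we obtain
$$u_\lambda=\sum_i\Pr[G_i]\in[\,p,\ p+2^{-\lambda}\,].$$

For item 1, take $\lambda=\lceil\log(2/\varepsilon)\rceil$.

For item 2, with $\varepsilon\le1$, try $\lambda=1,2,\dots$ until $2^{-\lambda}\le\varepsilon u_\lambda/2$. At that point $p\le u_\lambda\le p/(1-\varepsilon/2)\le(1+\varepsilon)p$. The search stops by $\lambda=\lceil\log(2/(\varepsilon p))\rceil$, and the running times form a geometric series.

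For item 3, run this search with $\varepsilon=1$, so that $u_\lambda\le2p$. Choose $i$ with probability $\Pr[G_i]/u_\lambda$. Draw a uniform solution of $G_i$ by fixing its $O(\lambda)$ variables one at a time, using exact counts, and setting the other variables at random. The result is uniform on the disjoint union of the solution sets of the $G_i$. This union contains every solution of $F$, and at least half of its elements satisfy $F$. Repeat until a solution of $F$ is drawn. ∎

### 7.3 Triangles

**Proof of Corollary 7.** Take three copies of the vertex set, and let the hyperedges be the ordered triangles. There are $6m$ of them, so the queries of Theorem 6 have measure $\tilde O(n^{3-t})$.

A query with parts of sizes $n^a,n^b,n^c$ is answered by one matrix product, in time $n^{\omega(a,b,c)+o(1)}$. By monotonicity, and up to the $o(1)$ term, we may assume that $a+b+c=3-t$ with $a,b,c\in[0,1]$. Such a point is a convex combination of the three permutations of $(1,1,1-t)$. The function $\omega(\cdot,\cdot,\cdot)$ is convex and symmetric [LR83], so $\omega(a,b,c)\le\omega(1,1,1-t)$. Outside the oracle, the algorithm takes $\tilde O(n)$ time. ∎
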